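\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[noadjust,sort]{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\let\le=\leqslant
\let\ge=\geqslant

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvec}{\boldsymbol{d}}
\newcommand{\svec}{\boldsymbol{s}}
\newcommand{\tvec}{\boldsymbol{t}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
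\newcommand{\haf}{\operatorname{haf}}

\begin{document}

\title{Asymptotic enumeration of oriented and edge-coloured
graphs by degree sequence at all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic number of ways to colour the edges of a complete
or complete bipartite graph, using a fixed set of directed and
undirected colours, so that every vertex has a given degree in every
colour. Each colour may have any density, the degrees may be far from
regular, and edges may be forbidden. In particular we count oriented
graphs with given out-degrees and in-degrees, from bounded degrees up
to tournaments. Regular oriented graphs, previously counted for degree
$o(n^{1/3})$ and in the tournament case, are counted for every degree.
Further consequences concern subgraph probabilities, factorisations of
the complete graph, expected permanents, and the expected number of
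Eulerian orientations of a random graph.
\end{abstract}

\section{Introduction}

An \textit{oriented graph} is a loop-free digraph with at most one arc
between any two vertices. As seen from a vertex $u$, every other vertex
is in one of three states: out-neighbour, in-neighbour or non-neighbour.
To prescribe the out-degrees and in-degrees is to prescribe how often
each state is seen from each vertex. Graphs, bipartite graphs and
tournaments with given degrees have the same description with two
states. Digraphs with given numbers of one-way and two-way neighbours
need four, and packings of several degree sequences can need any
number. We will call the states \textit{colours}.

The problems with two colours have been studied over a wide range of
densities. Much less is known with three or more. Greenhill,
Hasheminezhad, Iliffe and McKay~\cite{GHIM} recently counted sparse
oriented graphs by degree sequence; for out-degree and in-degree $d$
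their formula needs $d=o(n^{1/3})$.

Our main result, Theorem~\ref{main}, is an asymptotic formula for any
fixed set of colours. It has no condition on the densities, and
different colours may have densities of different orders. Its
consequences for oriented graphs are in Theorems~\ref{oriented}
and~\ref{regoriented}. For example, whenever $1\le d<\frac12(n-1)$,
the number of oriented graphs on $n$ vertices with all out-degrees and
in-degrees equal to $d$ is asymptotic to
\begin{equation}\label{eq:intro}
 \sqrt{\frac{2\pi dn}{e}}\,
 \binom{n-1}{d,\,d,\,n-1-2d}^{\!n}
 \bigl(\lambda^{2\lambda}(1-2\lambda)^{1-2\lambda}\bigr)^{\binom n2},
 \qquad \lambda=\frac d{n-1}.
\end{equation}
Theorem~\ref{regular} gives a closed formula for all regular
colourings of the complete graph. In Theorem~\ref{euler} we find the
expected number of Eulerian orientations of a random regular graph of
any even degree.

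The main theorem is stated and proved in Section~\ref{s:coloured}.
Regular colourings are treated in Section~\ref{s:regular} and oriented
graphs in Section~\ref{s:oriented}.

All graphs are labelled and asymptotics are as $n\to\infty$.
Estimates are uniform over vertices and colours. We write
$\norm{\cdot}$ for the maximum norm, and an estimate for a vector or
matrix applies to each entry unless another norm is named.

\section{Coloured graphs}\label{s:coloured}

Let $K$ be a complete graph or a complete bipartite graph, with $n$
vertices in all. A \textit{palette} is a finite set $C$ with an
involution $c\mapsto\bar c$. The set $\{c,\bar c\}$ is the
\textit{class} of $c$; it is \textit{undirected} if $c=\bar c$ and
\textit{directed} otherwise. Each colour has a set $V_c$ of vertices
from which it can be seen. If $K$ is complete then $V_c$ is the whole
vertex set. If $K$ is bipartite then $V_c$ and $V_{\bar c}$ must be
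the two parts. Whenever we attach a colour $c$ to a vertex $u$, it is
understood that $u\in V_c$.

Let $X$ be a set of forbidden edges and let $H=K-X$. A
\textit{colouring} of $H$ gives a colour $\chi(u,v)$ to every ordered
pair with $uv\in H$, so that $\chi(v,u)=\overline{\chi(u,v)}$. Its
degrees are $d_c(u)=\abs{\{v:\chi(u,v)=c\}}$. Given nonnegative
integers $\dvec=(d_c(v))$, define
\[
 m_c=\sum_v d_c(v),\qquad \varDelta_c=\max_v d_c(v),\qquad
 \pi_c(v)=\frac{d_c(v)}{m_c},\qquad \rho=\max_{c,v}\pi_c(v).
\]
We call $\sigma=(H,\dvec)$ an \textit{instance} if
$\sum_c d_c(v)=\deg_H(v)$ for all $v$, $m_c=m_{\bar c}>0$ for all $c$,
and $m_c$ is even when $c=\bar c$. Let $N(\sigma)$ be the number of
colourings of $H$ with degrees $\dvec$.

A \textit{fractional colouring} $p$ assigns a probability distribution
$p_{uv}$ on the colours to each ordered pair, with
$p_{vu}(\bar c)=p_{uv}(c)$. Its degrees are $\sum_v p_{uv}(c)$, and its
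entropy is $\calH=-\sum_{uv\in H}\sum_c p_{uv}(c)\log p_{uv}(c)$, each
edge being counted once.

It is NP-hard even to decide whether $N(\sigma)>0$~\cite{DGM}, so we
must expect some hypothesis. Fix $\delta>0$, and in the bipartite case
suppose that both parts have at least $\delta n$ vertices. A sequence
of instances is \textit{tame} if each class can be declared
\textit{balanced} or \textit{thin} so that the following hold.
\begin{itemize}\itemsep=0pt
\item[(T1)] If $c$ is balanced then
 $\delta m_c/n\le d_c(v)\le m_c/(\delta n)$ for all $v\in V_c$.
 If $c$ is thin then $\varDelta_c^2=o(m_c)$.
\item[(T2)] There is a fractional colouring $q$ of $K$ by the balanced
 colours which has $q_{uv}(c)\ge\delta m_c/n^2$ throughout and has
 degrees $d_c(v)+o(n)$.
\item[(T3)] $\sum_{v:\,uv\in X}d_{\bar c}(v)=o(m_c)$ whenever $d_c(u)>0$.
\end{itemize}
Condition (T2) asks that the linear relaxation of the problem be
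feasible with room to spare. If all colours are balanced, (T3) just
says that $X$ has maximum degree $o(n)$.

Next we define the terms of the formula. Let $o$ be a colour with
$m_o$ largest. Put $C_0=\{o\}$ if $K$ is complete and
$C_0=\{o,\bar o\}$ if $K$ is bipartite. Let $C_1$ contain one colour
outside $C_0$ from each directed class that has such a colour, and let
$r$ be the number of undirected colours outside $C_0$. Our vectors and
matrices are indexed by
\[ I=\{(v,c): c\notin C_0,\ d_c(v)>0\}. \]
For $a=(v,c)$ we write $d_a=d_c(v)$ and $\pi_a=\pi_c(v)$, and $\one_a$
is the unit vector, read as zero if $a\notin I$. We also regard
$\pi_c$ as a vector supported on the indices of colour $c$. The part of
a vector $x$ belonging to vertex $v$ is $x_v$.

Given a fractional colouring $p$ with degrees $\dvec$, colour the
edges independently according to $p$. If $e=uv$ and $\chi(u,v)=c$, put
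$Y_e=\one_{(u,c)}+\one_{(v,\bar c)}$. Let $y_e=Y_e-\E Y_e$, and denote
its value on this outcome by $y_{uv}(c)$. Define
\[
 L=\sum_{e\in H}\E y_ey_e\tp,\qquad
 L^*=L+\sum_{c\in C_1}m_c\,\pi_c\pi_c\tp,\qquad
 \varLambda=\operatorname{diag}(d_a).
\]
Write $L=D+A$, where $D$ consists of the diagonal blocks $D_v$
belonging to single vertices, and put
$\langle x,x'\rangle_v=x_v\tp D_v^{-1}x'_v$. With $(y'_e)$ an
independent copy of $(y_e)$, define
\begin{align*}
 F(p)&=e^{\calH}\det(\varLambda^{-1}D)^{-1/2}
   \prod_{a\in I}\frac{d_a^{d_a}e^{-d_a}}{d_a!},\\
 \varPhi(p)&=2^r\prod_{c\in C_1}(2\pi m_c)^{1/2}\,
   \biggl(\frac{\det D}{\det L^*}\biggr)^{\!1/2}
   \exp\Bigl(-\tfrac14\tr\bigl((D^{-1}A)^2\bigr)\Bigr),\\
 \calE(p)&=\frac18\min_{\gamma\in\Reals^I}
    \sum_{e}\Var\bigl(y_e\tp D^{-1}y_e-\gamma\cdot y_e\bigr)
    +\sum_{a\in I}\frac1{12d_a}\\
  &\qquad-\sum_v\biggl(\frac14\sum_{e\ni v}\E\langle y_e,y'_e\rangle_v^2
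    +\frac1{12}\sum_{e,f\ni v}\E\langle y_e,y'_f\rangle_v^3\biggr).
\end{align*}

For dense graphs and bipartite graphs, maximum entropy formulae of this
kind are due to Barvinok and Hartigan~\cite{BH}. Isaev and
McKay~\cite{IM} count graph factors with comparable degrees of order
at least a power of $n$, to arbitrary precision, and Liebenau and
Wormald~\cite{LW1,LW2} cover near-regular graphs, bipartite graphs and
digraphs of intermediate density. With more colours, Hasheminezhad and
McKay~\cite{HM} settled several ranges of the regular undirected case.
Kryven, Versendaal and de~Vries~\cite{KVV} count irregular coloured
graphs when each colour, apart from the non-edges, has degrees
$O(m_c^{1/4}/\log m_c)$.

Here is our main result.

\begin{thm}\label{main}
Let $\sigma=(H,\dvec)$ run through a tame sequence of instances with a
fixed palette. For large $n$, there is a unique fractional colouring $p$
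of $H$ with degrees $\dvec$ and maximum entropy. Let $\hat p$ be
obtained by conditioning each $p_{uv}$ on the balanced colours. Then
\[ N(\sigma)=(1+o(1))\,F(p)\,\varPhi(p)\,e^{\calE(\hat p)}. \]
\end{thm}

The term $\calE(\hat p)$ is computed from the palette and degrees of
$\hat p$. We will see that it is $O(1)$, and that
$\varPhi(p)=\Theta\bigl(\prod_{c\in C_1}m_c^{1/2}\bigr)$.
We write $F(\sigma)$ for $F(p)$.

When all colours are dense, we use Fourier inversion as
in~\cite{McKay,MW,BH}. The other colours are removed one edge at a time.
The main step, Lemma~\ref{step}, shows that $F$ satisfies the same
recurrence as $N$, apart from an explicit factor and an error that is
summable over the entire removal. Counting by a sequential construction
is used in~\cite{BKS,KVV}, and comparison with an approximate solution
of a recurrence is used in~\cite{LW1}. The last few edges are counted
by a permanent or a hafnian.

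\subsection{Colourings of maximum entropy}

By passing to subsequences, we may assume that all choices above are
fixed and that each colour is either \textit{dense}, meaning
$m_c=\Theta(n^2)$, or \textit{sparse}, meaning
$\varDelta_c^2=o(m_c)$. Indeed, a balanced colour with $m_c=o(n^2)$ is
sparse. Dense colours are balanced, and $o$ is dense.

Given $\beta\in\Reals^I$, put $\beta_v(c)=0$ for $c\in C_0$ and
$\beta_v(c)=-\infty$ if $d_c(v)=0$. The \textit{model} with parameters
$\beta$ is
\[
 p_{uv}(c)=\frac{e^{\beta_u(c)+\beta_v(\bar c)}}{P_{uv}},\qquad
 P_{uv}=\sum_c e^{\beta_u(c)+\beta_v(\bar c)} .
\]
By Gibbs' inequality, a model is the unique fractional colouring of
maximum entropy with its degrees. Its parameters minimise the convex
function $\sum_e\log P_e-\beta\cdot\dvec$, and the minimum is $\calH$.

Let $\calK$ be the space of vectors $x_v(c)=b(c)$ such that $b$
vanishes on $C_0$ and $b(c)+b(\bar c)$ does not depend on $c$. It has a
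basis $(h_c)_{c\in C_1}$, where $h_c$ is 1 on $c$ and 0 on the rest of
$C_1$. If $c$ is sparse then $h_c$ is supported on the class of $c$.
Every $y_{uv}(c)$ is orthogonal to $\calK$. Adding an element of
$\calK$ to $\beta$ multiplies all $P_{uv}$ by one constant and leaves
the model unchanged. Define $\calK_\Tor$ in the same way over
$\Tor=\Reals/2\pi\mathbb Z$. For $x$ in $\Reals^I$ or $\Tor^I$, let
$\osc_{uv}(x)$ be the diameter of the set of values
$x_u(c)+x_v(\bar c)$.

\begin{lemma}\label{average}
Suppose that all colours are dense and that $X$ has maximum degree at
most $\delta n/4$. If $j\in\{1,2\}$ and
$\sum_{uv\in H}\osc_{uv}(x)^j\le R$, then there is $b$ in $\calK$,
respectively $\calK_\Tor$, with $\sum_v\norm{x_v-b_v}^j=O(R/n)$.
\end{lemma}
\begin{proof}
Two vertices $u,u'$ of the same part have $\Omega(n)$ common neighbours
$v$, and each gives
$\norm{x_u-x_{u'}}\le\osc_{uv}(x)+\osc_{u'v}(x)$. So the sum of
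$\norm{x_u-x_{u'}}^j$ over such pairs is $O(R)$. Choosing the best
$u'$ in each part gives a vector $b$, depending only on the colour, with
$\sum_v\norm{x_v-b_v}^j=O(R/n)$. It follows that
$\osc_{uv}(b)^j=O(R/n^2)$, and $b$ is within $O(\osc_{uv}(b))$ of
$\calK$ or $\calK_\Tor$.
\end{proof}

\begin{lemma}\label{base}
There is a model $p^0$ on $K$, using only the dense colours, with
parameters $\beta^0=O(1)$ and degrees $d^0_c(v)=d_c(v)+o(n)$.
\end{lemma}
\begin{proof}
Condition the colouring $q$ of (T2) on the dense colours. This changes
its degrees by $o(n)$, and all its entries are now $\Omega(1)$. The
relative entropy $g_{uv}(\beta)$ of $q_{uv}$ with respect to the model
with parameters $\beta$ satisfies
\[
 \Omega(\osc_{uv}(\beta))-\log\abs C\le g_{uv}(\beta)
 \le\osc_{uv}(\beta)+\log\abs C .
\]
So $\sum g_{uv}$ has a minimiser $\beta^0$, whose model has the same
degrees as $q$. Comparison with $\beta=0$ gives
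$\sum\osc_{uv}(\beta^0)=O(n^2)$. By Lemma~\ref{average} we may assume
that $\sum_v\norm{\beta^0_v}=O(n)$. Replacing a single $\beta^0_u$ by 0
cannot decrease $\sum_v g_{uv}$. Hence
$\sum_v\osc_{uv}(\beta^0)=O(n)$, which implies $\beta^0_u=O(1)$.
\end{proof}

We keep $\beta^0$ fixed from now on, and call $\beta^0_v$ the
\textit{type} of $v$. Let $W_{uv}=\Theta(1)$ be the value of $1/P_{uv}$
at $\beta^0$, with $u=v$ allowed.

It will be convenient to allow real degrees, and to allow one edge to
have fractional multiplicity. Let $\mu_{uv}\in[0,1]$ be the
multiplicity of $uv$, with $\mu_{uu}=0$. All sums over edges are
weighted by $\mu$. For $\eta\ge1/n$, an instance is
\textit{$\eta$-good} if $\abs{d_c(v)-d^0_c(v)}\le\eta n$ for dense $c$,
if $\varDelta_c^2\le\eta m_c$ for sparse $c$, and if
\begin{equation}\label{eq:forbid}
 \sum_v(1-\mu_{uv})\,\pi_{\bar c}(v)\le\eta\qquad
 \text{whenever } d_c(u)>0 .
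\end{equation}
We always take $\eta$ sufficiently small. Our given instances are
$o(1)$-good, and an $\eta$-good instance with integer degrees has
$\rho=O(\eta)$.

Let $\tau$ be a sparse class and $I_\tau$ the set of its indices. By
Sinkhorn's scaling theorem~\cite{Sinkhorn}, there are positive
functions $f_c$, for $c\in\tau$, such that
\begin{equation}\label{eq:sinkhorn}
 \sum_v\pi_{\bar c}(v)f_c(u)f_{\bar c}(v)W_{uv}=1
 \qquad(c\in\tau,\ u\in V_c).
\end{equation}
The products $f_c(u)f_{\bar c}(v)$ are unique and are $\Theta(1)$. For
$c\in\tau$ we put
$p^0_{uv}(c)=d_c(u)\pi_{\bar c}(v)f_c(u)f_{\bar c}(v)W_{uv}$.

Call a fractional colouring \textit{smooth} if its degrees form an
$O(\eta)$-good instance and $p_{uv}(c)=\Theta(d_c(u)\pi_{\bar c}(v))$
throughout. For such a colouring put
$z_{uv}(c)=p_{uv}(c)/d_c(u)=O(\rho)$ and $\calL=\varLambda^{-1}L$. Then
\begin{equation}\label{eq:calL}
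 \sum_v\mu_{uv}z_{uv}(c)=1,\qquad
 (\calL x)_{(u,c)}=\sum_v\mu_{uv}z_{uv}(c)\;x\cdot y_{uv}(c).
\end{equation}

\begin{lemma}\label{inverse}
For a smooth fractional colouring, $\ker L=\calK$. For $g\perp\calK$,
let $L^-g$ be the solution $x$ of $Lx=g$ with $\pi_c\cdot x=0$ for all
$c\in C_1$. Then $\norm{L^-g}=O(\norm{\varLambda^{-1}g})$. Moreover, if
$\tau=\{c,\bar c\}$ is sparse and $\norm\cdot_*$ is the maximum norm on
$I\setminus I_\tau$, then
\[
 \norm{L^-g}_*=O\bigl(\norm{\varLambda^{-1}g}_*
   +\rho^2m_c\norm{\varLambda^{-1}g}\bigr).
\]
\end{lemma}
\begin{proof}
It suffices to bound $x$ in terms of $\calL x$ when $\pi_c\cdot x=0$
for $c\in C_1$.

First let all colours be dense, and let $x'$ be the component of $x$
orthogonal to $\calK$. Lemma~\ref{average} gives
$x'\cdot Lx'=\Omega(n\norm{x'}_2^2)$, so
$\norm{x'}_2=O(n^{1/2}\norm{\calL x})$. The entries of $A$ are $O(1)$
and the eigenvalues of $D_v$ are $\Omega(n)$, so $Dx'=Lx-Ax'$ gives
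$\norm{x'}=O(\norm{\calL x})$. Finally,
$x=x'-\sum_c(\pi_c\cdot x')h_c$.

In general, the sparse colours have probability $O(\eta)$ on each edge.
Up to $O(\eta\norm x)$, the dense rows of $\calL x$ therefore agree with
those of the colouring conditioned on the dense colours. So the dense
coordinates of $x$ are $O(R)$, where $R=\norm{\calL x}+\eta\norm x$.
For sparse $c$, \eqref{eq:calL} now gives
\[ x_u(c)+\sum_v\mu_{uv}z_{uv}(c)\,x_v(\bar c)=O(R). \]
By \eqref{eq:forbid}, any two of the probability vectors
$(\mu_{uv}z_{uv}(c))_v$ have common mass $\Omega(1)$. Hence the range of
$x$ on colour $c$ is at most $1-\Omega(1)$ times its range on $\bar c$,
plus $O(R)$, and so both ranges are $O(R)$. The displayed equation,
with the normalisation if $c\ne\bar c$, shows that these coordinates
are $O(R)$. Thus $\norm x=O(R)$, which gives the first bound.

The coordinates in $I_\tau$ contribute $O(\rho^2m_c\norm x)$ to each
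row outside $I_\tau$. Applying the same argument to those rows alone
gives the second bound.
\end{proof}

\begin{lemma}\label{exists}
Every $\eta$-good instance has a model with its degrees. The model
satisfies $p_{uv}(c)=(1+O(\eta))p^0_{uv}(c)$, and so is smooth. Its
parameters are unique modulo $\calK$, and can be chosen to be
$\beta^0+O(\eta)$ on the dense colours.
\end{lemma}
\begin{proof}
Start with $\beta^0$ on the dense colours and
$e^{\beta_v(c)}=d_c(v)f_c(v)m_c^{-1/2}$ on the sparse colours. This
model is $(1+O(\eta))p^0$ and has degrees
$\tilde d_a=(1+O(\eta))d_a$. Note that $\dvec-\tilde\dvec\perp\calK$.
Follow the equation $\beta'=L^-(\dvec-\tilde\dvec)$ for unit time.
Since $L$ is the derivative of the degrees with respect to $\beta$,
the degrees move linearly from $\tilde\dvec$ to $\dvec$. While $\beta$
is within distance 1 of its starting value the model is smooth, so
$\beta'=O(\eta)$ by Lemma~\ref{inverse}. The solution therefore exists
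up to time 1 and moves by $O(\eta)$. Uniqueness follows from convexity
and $\ker L=\calK$.
\end{proof}

We also need the form of $D_v^{-1}$ for a smooth colouring. Regard
$p_{vx}$ and $z_{vx}$ as vectors on the indices at $v$, and put
$\varGamma_v=\sum_x\mu_{vx}z_{vx}z_{vx}\tp=O(\rho)$. Then
$D_v=\varLambda_v-\varLambda_v\varGamma_v\varLambda_v$. The nonnegative
matrix $\varGamma_v\varLambda_v$ has row sums at most $1-\Omega(1)$,
because the colours of $C_0$ are dense. Hence
\begin{equation}\label{eq:B}
 D_v^{-1}=\varLambda_v^{-1}+B_v,\qquad
 B_v=(1-\varGamma_v\varLambda_v)^{-1}\varGamma_v=O(\rho).
\end{equation}
It follows that
\begin{align}
 \langle y_{vx}(c),y_{vx'}(c')\rangle_v
  &=\frac{[c=c'\notin C_0]}{d_c(v)}+S_v(x,c;x',c'),\label{eq:inner}\\
 S_v(x,c;x',c')&=p_{vx}\cdot z_{vx'}-\one_{(v,c')}\cdot z_{vx}
   -\one_{(v,c)}\cdot z_{vx'}\notag\\
  &\qquad+(\one_{(v,c)}-p_{vx})\tp B_v(\one_{(v,c')}-p_{vx'})=O(\rho).
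  \label{eq:S}
\end{align}
Define $\alpha_{uv}(c)=S_u(v,c;v,c)+S_v(u,\bar c;u,\bar c)$, and let
$\alpha_e$ be the corresponding random variable. It differs from
$y_e\tp D^{-1}y_e$ by $\sum_aY_e(a)/d_a$, so it can replace
$y_e\tp D^{-1}y_e$ in the definition of $\calE$. The minimum is then
attained at
\[ \gamma=L^-\sum_e\mu_e\E(\alpha_ey_e)=O(\rho), \]
where the estimate is from Lemma~\ref{inverse}. The residuals
$\alpha^\circ_{uv}(c)=\alpha_{uv}(c)-\E\alpha_{uv}-\gamma\cdot y_{uv}(c)$
are $O(\rho)$ and satisfy
\begin{equation}\label{eq:normal}
 \sum_v\mu_{uv}z_{uv}(c)\,\alpha^\circ_{uv}(c)=0\qquad((u,c)\in I).
\end{equation}

Put $J=\log\det(\varLambda^{-1}D)$. Along a differentiable path of good
instances, the models satisfy
\begin{equation}\label{eq:derivs}
\begin{gathered}
 L\beta'=\dvec'-\sum_e\mu'_e\E Y_e,\qquad
 \calH'=\sum_e\mu'_e\log P_e-\beta\cdot\dvec',\\
 J'=\sum_e\mu'_e\E\alpha_e+\gamma\cdot L\beta'.
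\end{gathered}
\end{equation}
For the last identity, note that
$(\log\det D)'=\sum_{e,c}(\mu_ep_e(c))'\,y_e(c)\tp D^{-1}y_e(c)$.
Subtracting $(\log\det\varLambda)'$ leaves
$\sum_{e,c}(\mu_ep_e(c))'\alpha_e(c)$, and
$p_e(c)'=p_e(c)\,\beta'\cdot y_e(c)$.

\subsection{The correction factors}

For a sparse class $\tau$, let $Q_\tau$ be the symmetric matrix on
$I_\tau$ whose entry for $a=(u,c)$ and $b=(v,\bar c)$ is
$(\pi_a\pi_b)^{1/2}f_c(u)f_{\bar c}(v)W_{uv}$. Here $u=v$ is allowed,
and all other entries are zero. By \eqref{eq:sinkhorn}, $Q_\tau$ is
similar to a stochastic matrix in which rows of the same colour have
common mass $\Omega(1)$. So it has a simple eigenvalue 1, a simple
eigenvalue $-1$ if $\tau$ is directed, and otherwise only eigenvalues
$\lambda$ with $\abs\lambda\le1-\Omega(1)$. Also $\tr Q_\tau^2=O(1)$.
Put $\omega_\tau=\sqrt2$ if $\tau$ is undirected and
$\omega_\tau=\sqrt{2\pi m_c}$ if it is directed, and define
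\[
 \varPhi_\tau=\omega_\tau
 \exp\bigl(\tfrac12\tr Q_\tau-\tfrac14\tr Q_\tau^2\bigr)
 \prod_{\abs\lambda<1}(1+\lambda)^{-1/2}=\Theta(\omega_\tau).
\]

The ratio $\varPhi_\tau/\omega_\tau$ depends only on the distributions
of the type under $\pi_c$ and $\pi_{\bar c}$, and it is uniformly
continuous in them for the weak topology. To see this, note that the
types lie in a compact set, on which the suitably normalised solutions
of \eqref{eq:sinkhorn} are equicontinuous. By uniqueness of the scaling,
they depend continuously on the distributions. Hence so does each
$\tr Q_\tau^j$, and $\log(\varPhi_\tau/\omega_\tau)$ is a uniformly
convergent series in these traces.

Let $\varPhi^0$ and $\calE^0$ be the values of $\varPhi$ and $\calE$
for the model of Lemma~\ref{base}.

\begin{lemma}\label{factor}
We have $\calE^0=O(1)$. The model $p$ of an $o(1)$-good instance satisfies
$\varPhi(p)=(1+o(1))\,\varPhi^0\prod_\tau\varPhi_\tau$, where the product
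is over the sparse classes. In Theorem~\ref{main} we have
$\calE(\hat p)=\calE^0+o(1)$.
\end{lemma}
\begin{proof}
Let a tilde denote multiplication by $\varLambda^{-1/2}$ on both sides.
The matrix $1-\tilde D_v$ is positive semidefinite, and its diagonal
entries for sparse colours are $o(1)$. So $\tilde D$ is within $o(1)$,
in operator norm, of the direct sum of $\tilde D^0$ and an identity
matrix, and its inverse has bounded norm. For $a=(u,c)$ and $b=(v,c')$,
\[ A_{ab}=\mu_{uv}\bigl([c'=\bar c]\,p_{uv}(c)-p_{uv}(c)p_{vu}(c')\bigr). \]
Both terms contribute $O(\sqrt{\pi_a\pi_b})$ to $\tilde A_{ab}$, and the
second contributes $o(\sqrt{\pi_a\pi_b})$ if $c$ or $c'$ is sparse. By
Lemma~\ref{exists} and \eqref{eq:forbid}, $\tilde A$ is within $o(1)$,
in Frobenius norm, of the direct sum of $\tilde A^0$ and the $Q_\tau$.
This deals with $\tr((D^{-1}A)^2)$.

Next, $\det L^*/\det D=\det(1+T)$, where
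$T=\tilde D^{-1}\bigl(\tilde A+\sum_{c\in C_1}\sqrt{\pi_c}\sqrt{\pi_c}\tp\bigr)$.
The function $\det(1+T)e^{-\tr T}$ is Lipschitz on bounded sets for the
Frobenius norm, uniformly in the dimension~\cite[Theorem~9.2]{Simon}.
Since $\tr(\tilde D^{-1}\tilde A)=0$, we obtain
\[
 \det(1+T)=\det(1+T^0)\prod_\tau e^{-\tr Q_\tau}
 \det\Bigl(1+Q_\tau+\sum_{c\in\tau\cap C_1}\sqrt{\pi_c}\sqrt{\pi_c}\tp\Bigr)
 +o(1).
\]
The last determinant is $\prod_{\abs\lambda<1}(1+\lambda)$ if $\tau$ is
directed and twice this if not. The matrix $T^0$ has bounded trace and
Frobenius norm, and the eigenvalues of $1+T^0$ are $\Omega(1)$ by
Lemma~\ref{average}. So every factor is $\Theta(1)$, and the claim
about $\varPhi$ follows.

Both $\hat p$ and $p^0$ are smooth with $\rho=O(1/n)$, so $S_v=O(1/n)$
for each of them. Substitute \eqref{eq:inner} into the definition of
$\calE$. We have
\[
 \sum_{x,x'}z_{vx}(c)z_{vx'}(c)S_v(x,c;x',c)
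 =\frac{D_v(c,c)}{d_c(v)^2}-\frac1{d_c(v)}=-\varGamma_v(c,c),
\]
and therefore all terms with two or three factors $1/d_c(v)$ cancel
against each other and against $\sum 1/(12d_a)$. Apart from the minimum
over $\gamma$, what remains at $v$ is
\begin{align*}
 &-\tfrac12\sum_{x,\;c\notin C_0}p_{vx}(c)z_{vx}(c)S_v(x,c;x,c)
  -\tfrac14\sum_{x,c,c'}p_{vx}(c)p_{vx}(c')S_v(x,c;x,c')^2\\
 &-\tfrac14\sum_{x,x',\;c\notin C_0}p_{vx}(c)z_{vx'}(c)S_v(x,c;x',c)^2
  -\tfrac1{12}\sum_{x,x',c,c'}p_{vx}(c)p_{vx'}(c')S_v(x,c;x',c')^3 .
\end{align*}
Each sum is $O(1/n)$. Sparse colours and forbidden edges affect it by
$o(1/n)$. For dense $c,c'$, \eqref{eq:B} and \eqref{eq:S} show that
the values of $S_v$ for $\hat p$ and $p^0$ differ by $o(1/n)$. Finally,
the minimum may be restricted to $\gamma=O(1/n)$, and then each
$\Var(\alpha_e-\gamma\cdot y_e)$ is $O(n^{-2})$ and differs by
$o(n^{-2})$ between the two colourings.
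\end{proof}

To prove Theorem~\ref{main}, it now suffices to show that every
$o(1)$-good sequence of instances with integer degrees and
multiplicities satisfies
\begin{equation}\label{eq:goal}
 N(\sigma)=(1+o(1))\,F(\sigma)\,\varPhi^0e^{\calE^0}\prod_\tau\varPhi_\tau .
\end{equation}
We will use induction on the number of sparse classes.

\subsection{Dense colours}

\begin{lemma}\label{dense}
Equation \eqref{eq:goal} holds if there are no sparse colours.
\end{lemma}
\begin{proof}
We can assume that $I\ne\emptyset$. Every colouring with degrees
$\dvec$ has probability $e^{-\calH}$ under the model. Form $I_0$ by
deleting from $I$ one index of each colour in $C_1$. The degrees on
$I_0$ determine all the others, so
\[
 N(\sigma)=\frac{e^\calH}{(2\pi)^{\abs{I_0}}}\int_{\Tor^{I_0}}\phi(\theta)\,d\theta,
 \qquad \phi=\prod_{e\in H}\phi_e,\qquad
 \phi_e(\theta)=\E e^{i\theta\cdot y_e}.
\]
There are $2^r$ points of $\calK_\Tor$ in $\Tor^{I_0}$, namely those
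which are 0 or $\pi$ on each undirected colour and 0 elsewhere. By the
parity conditions, $\phi$ is invariant under translation by them.

We first show that all but a fraction $o(1)$ of $\int\abs\phi$ comes
from the boxes of radius $\zeta=n^{-1/2}\log^3n$ around these points.
As $\abs\phi$ is invariant under $\calK_\Tor$, it is enough to show
that a random $\theta\in\Tor^I$, with density proportional to
$\abs\phi$, is within $O(n^{-1/2}\log^2n)$ of $\calK_\Tor$ with
probability $1-o(1)$. We have
$\abs{\phi_e}\le\exp(-\Omega(\osc_e(\theta)^2))$, while the box of
radius $1/n$ contributes $n^{-O(n)}$ to $\int\abs\phi$. So, with
probability $1-o(1)$, we have $\sum_e\osc_e(\theta)^2=O(n\log n)$, and
Lemma~\ref{average} gives $b\in\calK_\Tor$ with
$\sum_u\norm{\theta_u-b_u}^2=O(\log n)$.

Fix $v$ and condition on $(\theta_u)_{u\ne v}$, assuming that there is
$b$ satisfying this bound with the term $u=v$ omitted. Any two such $b$
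differ by $O(\sqrt{\log n/n})$. The conditional density of $\theta_v$ is
proportional to $\prod_u\abs{\phi_{uv}}$, which is
$e^{-\Omega(\log^4n)}$ when $\norm{\theta_v-b_v}\ge n^{-1/2}\log^2n$.
For a lower bound on its integral, average its logarithm over
$\norm{\theta_v-b_v}\le1/n$. The vertices $u$ with
$\norm{\theta_u-b_u}$ below a small constant contribute $-O(\log n)$ in
all. There are $O(\log n)$ others. Each contributes $-O(\log n)$,
because as a function of one coordinate $t$ of $\theta_v$ we have
$\abs{\phi_{uv}}=\abs{w_0+w_1e^{it}}$ with $\abs{w_1}=\Omega(1)$. By
Jensen's inequality the integral is at least $e^{-O(\log^2n)}$. A union
bound over $v$ proves the claim.

On the box $\mathcal B$ of radius $\zeta$ about 0,
\[ \log\phi=-\tfrac12\theta\tp L_0\theta-ig_3+g_4+O(n^2\zeta^5), \]
where $L_0$ is the restriction of $L$ to $I_0$ and $j!\,g_j$ is the sum
of the $j$th cumulants of the variables $\theta\cdot y_e$. Now let
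$\theta$ be Gaussian with covariance $L_0^{-1}$. By
Lemma~\ref{inverse} its coordinates have variance $O(1/n)$, so it lies
outside $\mathcal B$ with probability smaller than any power of $1/n$.

In standard Gaussian coordinates, the Cauchy--Schwarz inequality bounds
the Euclidean norms of the gradients of $g_3$ and $g_4$ by
$O(n\norm\theta^2)$ and $O(n\norm\theta^3)$, and the operator norm of
the Hessian of $g_3$ by $O(\norm\theta)$. Thus $g_4$ is
$o(1)$-Lipschitz on $\mathcal B$. Since $\E g_4=O(1)$, Gaussian
concentration for a Lipschitz extension gives
$\E\abs{[\theta\in\mathcal B]\,e^{g_4}-e^{\E g_4}}=o(1)$.
By~\cite[Theorem~2.2]{Chatterjee}, the total variation distance from
$g_3$ to a normal variable of the same mean and variance is at most
\[
 \frac{2\sqrt5\,(\E\norm{\nabla g_3}_2^4)^{1/4}
 (\E\norm{\nabla^2g_3}_{\rm op}^4)^{1/4}}{\Var g_3}=\frac{o(1)}{\Var g_3}.
\]
Hence $\E e^{-ig_3}=e^{-\Var g_3/2}+o(1)$; this is trivial if
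$\Var g_3\to0$.

Put $R_{ef}=y_e\tp L^-y'_f$. Wick's formula gives
\[
 \E g_4-\tfrac12\Var g_3
 =\tfrac18\min_\gamma\sum_e\Var(y_e\tp L^-y_e-\gamma\cdot y_e)
 -\tfrac14\sum_e\E R_{ee}^2-\tfrac1{12}\sum_{e,f}\E R_{ef}^3 .
\]
We have $\calL(L^--D^{-1})y_f=-\varLambda^{-1}AD^{-1}y_f=O(n^{-2})$. By
Lemma~\ref{inverse}, replacing $L^-$ by $D^{-1}$ changes each bilinear
form above by $O(n^{-2})$. Also $y_e\tp D^{-1}y'_f$ is $O(1/n)$, and it
vanishes if $e$ and $f$ are disjoint. Using
$\tr((D^{-1}A)^2)=2\sum_{e=uv}\E\langle y_e,y'_e\rangle_u\langle y_e,y'_e\rangle_v$,
we find that
\[
 \E g_4-\tfrac12\Var g_3
 =\calE(p)-\sum_a\frac1{12d_a}-\tfrac14\tr((D^{-1}A)^2)+o(1)=O(1).
\]

Thus $N(\sigma)\sim2^re^\calH\det(2\pi L_0)^{-1/2}
\exp(\E g_4-\frac12\Var g_3)$. If the columns of $U$ are a basis of
$\ker L$ and $V$ has the same shape, then $\det(L+VV\tp)$ is
$\det(V\tp U)^2$ times a factor independent of $V$. Taking the columns
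of $V$ to be first the vectors $m_c^{1/2}\pi_c$, and then large
multiples of the deleted unit vectors, we get
$\det L^*=\det L_0\prod_{c\in C_1}m_c$. Stirling's formula now gives
$N(\sigma)\sim F\varPhi e^{\calE(p)}$, and the comparisons in the proof
of Lemma~\ref{factor} give \eqref{eq:goal}.
\end{proof}

\subsection{Sparse colours}

Fix a sparse class $\tau=\{c,\bar c\}$ and write $m=m_c$. Suppose that
$uv\in H$ and $d_c(u),d_{\bar c}(v)\ge1$. Let $\sigma_{uv}$ be the
instance obtained by deleting $uv$ and reducing these two degrees by 1.
Summing over ordered pairs, we have
\begin{equation}\label{eq:rec}
 \sum_{(u,v)}N(\sigma_{uv})=m\,N(\sigma).
\end{equation}
Put $G=\omega_\tau F$.

\begin{lemma}\label{step}
If $\sigma$ is $\eta$-good with model $p$, then
$G(\sigma_{uv})=(1+O(\rho))\,p_{uv}(c)\,G(\sigma)$ and
\[ \sum_{(u,v)}G(\sigma_{uv})=(1+O(\rho^2))\,m\,G(\sigma). \]
\end{lemma}
\begin{proof}
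Fix $e=uv$ and put $i=(u,c)$, $j=(v,\bar c)$ and $y=y_{uv}(c)$. For
$0\le t<1$, consider the instance in which $\mu_e$, $d_i$ and $d_j$ have
each been reduced by $t$. It is $O(\eta)$-good. Primes on functions of
$t$ denote derivatives, and all estimates are uniform in $t$.

For $a=(w,c')\in I$ and a vertex $x$, write $z_{ax}=z_{wx}(c')$, and let
$a{*}x=(x,\overline{c'})$ be the index at the other end of the edge. For
$a\in I_\tau$ with $a{*}x\in I$, define
\[
 \kappa_{ax}=\frac{z_{ax}}{d_{a*x}},\qquad
 \bar\kappa_a=\sum_x\mu_{wx}z_{ax}\kappa_{ax},\qquad
 \kappa=\kappa_{iv}=\frac{p_{uv}(c)}{d_id_j}.
\]
These are all $O(1/m)$. We will often use that $1/m\le\rho$, and that
each colour of $\tau$ has probability $O(\rho^2m)$ on each edge.

\smallskip\noindent\textit{First derivatives.}
Put $M=L^--D^{-1}$. By \eqref{eq:B}, the vector $D^{-1}y$ is supported
at $u$ and $v$ and equals $\one_i/d_i+\one_j/d_j+O(\rho)$. Hence
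$\calL My=-\varLambda^{-1}AD^{-1}y$ is $O(1/m+\rho^2)$ on $I_\tau$ and
$O(\rho^2)$ elsewhere. For $c'\in C_1$, the number
$\pi_{c'}\cdot My=-\pi_{c'}\cdot D^{-1}y$ satisfies the same two bounds,
according as $c'\in\tau$ or not. By Lemma~\ref{inverse},
\begin{equation}\label{eq:M}
 My=O(1/m+\rho^2)\text{ on }I_\tau,\qquad
 My=O(\rho^2)\text{ on }I\setminus I_\tau .
\end{equation}

By \eqref{eq:derivs} we may take $\beta'=-L^-y$. Put
$\tilde\beta=\beta-\one_i\log d_i-\one_j\log d_j$. Then
$\tilde\beta'=O(\rho)$ by \eqref{eq:M}. In particular the model, $\calH$
and $J$ converge to those of $\sigma_{uv}$ as $t\to1$, even if $d_i$ or
$d_j$ tends to zero.

Regard $P_f$ as a function of $\tilde\beta$, $d_i$ and $d_j$. It is
affine in each of $d_i$ and $d_j$, with partial derivatives
$O(\rho P_f)$. Its mixed derivative in $d_i,d_j$ is $[f=e]\,\kappa P_f$.
For $f=wx$ and $a=(w,c')$, put $\hat z_{ax}=\kappa_{ax}$ if
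$a{*}x\in\{i,j\}$ and $\hat z_{ax}=z_{ax}$ otherwise. Then $\hat z_{ax}$
is a constant multiple of $\exp(\tilde\beta_a+\tilde\beta_{a*x})/P_f$.
When it is nonzero, we obtain
\begin{equation}\label{eq:zhat}
 (\log\hat z_{ax})'=O(\rho),\qquad
 (\log\hat z_{ax})''=\tilde\beta''\cdot y_{wx}(c')-2[f=e]\,\kappa+O(\rho^2).
\end{equation}
Consequently every edge probability has derivative $O(\rho)$, and
\begin{equation}\label{eq:zprime}
 z'_{ax}=-[a{*}x\in\{i,j\}]\,\kappa_{ax}+O(\rho z_{ax}),\qquad
 \sum_x\bigl(\abs{z'_{ax}}+\abs{(\mu_{wx}z_{ax})'}\bigr)=O(\rho).
\end{equation}
Also $\kappa$, $\bar\kappa_i$ and $\bar\kappa_j$ vary by only
$O(\rho^2)$ along the path.

\smallskip\noindent\textit{The second derivative of $\log\kappa$.}
Differentiate $\sum_x\mu_{wx}z_{ax}=1$ twice. Each summand is
$\hat z_{ax}$ times $\mu_{wx}$, and possibly times $d_i$ or $d_j$. Only
$O(1)$ summands have one of the varying factors $\mu_e,d_i,d_j$. A
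summand has two of them only if $wx=e$ and $a\in\{i,j\}$. By
\eqref{eq:calL} and \eqref{eq:zhat},
\[ \calL\tilde\beta''=-2\kappa(\one_i+\one_j)+O(\rho^2). \]
For $a\in I_\tau$, \eqref{eq:calL} gives
$\calL\one_a=\one_a+O(\rho^2m)$. So Lemma~\ref{inverse} shows that
$\tilde\beta''=-2\kappa(\one_i+\one_j)+O(\rho^2)$ modulo $\calK$.
Applying \eqref{eq:zhat} to $\hat z_{iv}=\kappa$, we get
\begin{equation}\label{eq:kappa2}
 (\log\kappa)''=-6\kappa+O(\rho^2).
\end{equation}

\smallskip\noindent\textit{The second derivative of $J$.}
From \eqref{eq:zprime} we have $\varGamma_w'=O(\rho^2)$, and so
\[
 B_w'=(1-\varGamma_w\varLambda_w)^{-1}
 \bigl(\varGamma'_w(1-\varLambda_w\varGamma_w)^{-1}
 +\varGamma_w\varLambda'_wB_w\bigr)=O(\rho^2).
\]
Differentiating \eqref{eq:S} now gives, for $a=(w,c')$,
\[
 \alpha_{wx}(c')'
 =2\kappa_{ax}\bigl([a\in\{i,j\}]+[a{*}x\in\{i,j\}]\bigr)+O(\rho^2),
\]
where the first term is absent if $c'\notin\tau$. In particular
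$(\E\alpha_f)'=O(\rho^2)$ for all $f$. Next differentiate
\eqref{eq:normal}. Since $\alpha^\circ$ and $\gamma$ are $O(\rho)$,
\eqref{eq:zprime} yields
\[ \calL\gamma'=2\bar\kappa_i\one_i+2\bar\kappa_j\one_j+O(\rho^2). \]
As before, $\gamma'$ equals the right side modulo $\calK$. Since
$J'=-\E\alpha_e-\gamma\cdot y$ by \eqref{eq:derivs}, we get
\begin{equation}\label{eq:J2}
 J''=-2(\bar\kappa_i+\bar\kappa_j)+O(\rho^2).
\end{equation}

\smallskip\noindent\textit{The ratio.}
By \eqref{eq:derivs}, $\calH'=\log(d_id_j\kappa)$. The sum of
$\int_0^1\log(d-t)\,dt$ and the change in $\log(d^de^{-d}/d!)$ when $d$
is reduced by 1 is exactly $\log d$. Therefore
\[
 \log\frac{F(\sigma_{uv})}{F(\sigma)}
 =\log\bigl(d_i(0)d_j(0)\bigr)+\int_0^1\bigl(\log\kappa-\tfrac12J'\bigr)\,dt .
\]
We also have
$(\log\kappa)'=-y\tp L^-y+1/d_i+1/d_j=-\alpha_{uv}(c)-y\tp My$. Using
\eqref{eq:kappa2} and \eqref{eq:J2}, and from now on evaluating
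everything at $t=0$,
\begin{equation}\label{eq:ratio}
 \frac{F(\sigma_{uv})}{F(\sigma)}
 =p_{uv}(c)\Bigl(1-\tfrac12\alpha^\circ_{uv}(c)-\tfrac12y\tp My
 -\kappa+\tfrac12(\bar\kappa_i+\bar\kappa_j)+O(\rho^2)\Bigr).
\end{equation}
All the correction terms are $O(\rho)$, which gives the first claim.

Now sum \eqref{eq:ratio} over $(u,v)$. The leading terms sum to $m$.
The terms in $\alpha^\circ$ sum to zero by \eqref{eq:normal}. The terms
in $\kappa$ cancel those in $\bar\kappa_i$ and $\bar\kappa_j$, by the
definition of $\bar\kappa$. By \eqref{eq:M},
$y\tp My=(My)_i+(My)_j+O(\rho^2)$. Moreover
$\sum_vp_{uv}(c)\,y=L\one_i$ and $\sum_up_{uv}(c)\,y=L\one_j$. For
$a\in I_\tau$ we have $(D^{-1}L\one_a)_a=1$, while $(L^-L\one_a)_a$ is
$1-\pi_a$ if the colour of $a$ is in $C_1$ and is 1 otherwise. Hence
\[
 \sum_{(u,v)}\frac{F(\sigma_{uv})}{F(\sigma)}
 =m+\tfrac12[\tau\text{ is directed}]+O(\rho^2m).
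\]
In the directed case $\omega_\tau$ is multiplied by $(1-1/m)^{1/2}$,
and in the undirected case it is unchanged. This completes the proof.
\end{proof}

We next count the last few edges. Call an instance \textit{terminal} if
$I_\tau$ consists of $2k$ indices at distinct vertices, each with
$d_a=1$, and any two of these vertices carrying colours $c$ and $\bar c$
are adjacent in $H$. Then $Q_\tau$ is doubly stochastic. Recall that
$\haf Q$ is the sum of $\prod_{ij\in\mathcal M}Q_{ij}$ over all perfect
matchings $\mathcal M$ of the index set. In the directed case the next
lemma is a case of McCullagh's estimate for
permanents~\cite{McCullagh}; see Yi~\cite{Yi} for a Gaussian treatment
of hafnians. We include a short proof for our matrices.

\begin{lemma}\label{hafnian}
For terminal instances with $k\to\infty$,
\[
 \haf Q_\tau=(1+o(1))\,\omega_\tau e^{-k}\prod_{\abs\lambda<1}(1+\lambda)^{-1/2}.
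\]
\end{lemma}
\begin{proof}
The number $W_{uv}$ is a fixed infinitely differentiable function of
the types of $u$ and $v$, which are bounded. Multiplying this function
by a cutoff and expanding it in an absolutely convergent Fourier series
shows that $Q=Q_\tau$ has bounded trace norm. That is,
$\sum\abs\lambda=O(1)$.

Let $g=\sum_{\abs\lambda<1}\sqrt\lambda\,\xi_\lambda v_\lambda$, where
the $v_\lambda$ are real orthonormal eigenvectors and the $\xi_\lambda$
are independent standard normal variables. Then $\sum_ig_i=0$. Put
$T=\sum_i\abs{g_i}^2=\sum\abs\lambda\xi_\lambda^2$. Let $\nu\in\{1,2\}$
be the number of eigenvalues of modulus 1, and let $R^2$ be an
independent $\chi^2_\nu$ variable. Wick's formula, with the eigenvalues
$\pm1$ separated out, gives
\[
 \haf Q=\E\Bigl((R^2/2k)^k\prod_i(1+w_i)\Bigr)
 =\frac{\E R^{2k}}{(2k)^k}\;\E^*\prod_i(1+w_i),\qquad
 w_i=\frac{\sqrt{2k}\,g_i}R .
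\]
Under $\E^*$ the variable $R^2$ is $\chi^2_{2k+\nu}$. By Stirling's
formula, the factor in front is asymptotic to $\omega_\tau e^{-k}$.

Since $\E\abs{g_i}^2\le(Q^2)_{ii}^{1/2}=O(k^{-1/2})$, we have
$\max\abs{w_i}\to0$ in probability. So $\prod(1+w_i)$ differs by $o(1)$,
in probability, from $\exp(-\frac12\sum\lambda\xi_\lambda^2)$. The latter
has mean $\prod(1+\lambda)^{-1/2}=\Theta(1)$. It is at most $e^{T/2}$,
which has a bounded moment of some order greater than 1. It remains to
show that $\prod(1+w_i)$ is uniformly integrable.

By the inequality of arithmetic and geometric means,
$\abs{\prod(1+w_i)}\le Z=(1+T/R^2)^k$. With
$h(z)=\prod(1-\abs\lambda z)^{-1/2}$,
\[
 \E^*Z=\frac{\E(R^2+T)^k}{\E R^{2k}}
 =\frac{[z^k]\,(1-z)^{-\nu/2}h(z)}{[z^k]\,(1-z)^{-\nu/2}}
 =h(1)+o(1)=\E e^{T/2}+o(1),
\]
since $h$ is bounded on a fixed disc of radius greater than 1. Also
$Z-e^{T/2}\to0$ in probability. These two facts imply that
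$Z-e^{T/2}\to0$ in mean, so $Z$ is uniformly integrable.
\end{proof}

For a terminal instance $\sigma$, let $\mathcal M$ run over the perfect
matchings of the $2k$ vertices in which each edge joins a colour to its
opposite. Let $\sigma_{\mathcal M}$ be the instance on $H-\mathcal M$
with the class $\tau$ omitted. Thus
$N(\sigma)=\sum_{\mathcal M}N(\sigma_{\mathcal M})$.

\begin{lemma}\label{terminal}
Let $\sigma$ be terminal and $o(1)$-good. Suppose that every
$\sigma_{\mathcal M}$ is $O(\eta)$-good, that $k\to\infty$, and that
$k=O(\eta^{-1/20})$. Then
$\sum_{\mathcal M}F(\sigma_{\mathcal M})=(1+o(1))\,\varPhi_\tau F(\sigma)$.
\end{lemma}
\begin{proof}
Identify $I_\tau$ with its $2k$ vertices. Let $\beta$ be parameters for
$\sigma$. Let $\hat\beta$ be their restriction to the other colours,
with normalising sums $\hat P_e$. For distinct $i,j\in I_\tau$ of
opposite colours, put $w_{ij}=e^{\beta_i+\beta_j}/\hat P_{ij}$. The
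edge $ij$ has class $\tau$ with probability
$p_{ij}=w_{ij}/(1+w_{ij})=\Theta(1/k)$, and $\sum_jp_{ij}=1$.

The model $\hat\beta$ on $H-\mathcal M$ differs from that of $\sigma$
only on edges inside $I_\tau$. So its degrees differ from those of
$\sigma_{\mathcal M}$ by factors $1+O(k\eta)$, and by $O(k^2)$ in
total. Interpolate linearly between these two degree vectors. By
Lemma~\ref{inverse} the parameters move by $O(k\eta)$, so convexity
shows that $\hat\beta$ attains the minimum defining
$\calH(\sigma_{\mathcal M})$ to within $O(k^3\eta)$. By
\eqref{eq:derivs}, $J$ changes by $O(k^2\eta)$.

Passing from the model $\hat\beta$ to that of $\sigma$ changes
$\det(1-\varGamma_v\varLambda_v)$ only at the vertices $i\in I_\tau$.
There the old entries change by $O(k\eta)$. The new row is $O(1)$, and
the new column is $O(\eta)$ apart from its diagonal entry
$1-\sum_jp_{ij}^2$. Altogether,
\begin{equation}\label{eq:last}
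 \frac{F(\sigma_{\mathcal M})}{F(\sigma)}
 =(1+o(1))\,e^{2k}\prod_{ij\in\mathcal M}w_{ij}\;
 \prod_{i<j}(1-p_{ij})\;\prod_i\Bigl(1-\sum_jp_{ij}^2\Bigr)^{1/2}.
\end{equation}

By Lemma~\ref{exists} applied to $\hat\beta$, we can write
$w_{ij}=(1+O(k\eta))s_is_jQ_{ij}$ with $Q=Q_\tau$ and $s_i>0$. The
$i$th row sum of the matrix $(s_is_jQ_{ij})$ is
$1+s_i^2Q_{ii}+\sum_jp_{ij}^2+O(k^{-2})$. Thus
$\log s_i=-\log\sum_jQ_{ij}s_j+O(1/k)$. Since rows of $Q$ of the same
colour have common mass $\Omega(1)$, this forces $s_i=1+O(1/k)$, after
rescaling the two colours oppositely in the directed case. Adding all
the row sums then gives $2\sum_i(s_i-1)=\tr Q+\tr Q^2+o(1)$. Hence
\[
 \sum_{\mathcal M}\prod_{ij\in\mathcal M}w_{ij}
 \sim\exp\bigl(\tfrac12\tr Q+\tfrac12\tr Q^2\bigr)\haf Q .
\]
The last two products in \eqref{eq:last} are asymptotic to
$\exp(-k-\frac14\tr Q^2)$ and $\exp(-\frac12\tr Q^2)$. Now apply
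Lemma~\ref{hafnian}.
\end{proof}

We are ready to complete the induction.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove \eqref{eq:goal}. By Lemma~\ref{dense} we may assume that there
is a sparse class. Let $\sigma_0$ be $\eta$-good with $\eta\to0$, and
let $\tau$ be a sparse class with $m_c$ smallest. We will remove edges
of class $\tau$ one at a time. Let $\ell$ denote the number remaining,
so that $\ell=m$ or $\ell=m/2$, and let $\ell_0,\rho_0$ be the initial
values of $\ell,\rho$. From $m\le n\varDelta_c$ we get $m\le\eta n^2$.
Together with the choice of $\tau$, this gives
$\ell_0\rho_0^2=O(\eta)$. At most $O(\ell_0\rho_0)$ edges are ever
deleted at a vertex, so the conditions for $O(\eta)$-goodness on the
other colours always hold.

Consider two random processes, which move from $\sigma$ to
$\sigma_{uv}$ with probability proportional to $G(\sigma_{uv})$ and
$N(\sigma_{uv})$ respectively. The second is defined if
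$N(\sigma_0)>0$. Think of $a\in I_\tau$ as having $d_a$ half-edges, of
which a random one is removed when $d_a$ decreases. In both processes,
while the instance is good, each half-edge is removed at the next step
with probability
\begin{equation}\label{eq:rate}
 (1+O(\rho))/\ell .
\end{equation}
For the first process this is Lemma~\ref{step}, and for the second the
probability is exactly $1/\ell$. The following analysis uses only
\eqref{eq:rate}.

\smallskip\noindent\textit{The instances remain good.}
Put $k=\lfloor\eta^{-1/20}\rfloor$. Divide the process into stages
beginning at $\ell_0,\ell_1,\ldots$, where
$\ell_{s+1}=\lfloor\ell_s/2\rfloor$, and stop at the first
$\ell_s<2k$. If a stage begins with an $o(1)$-good instance, then the
instances remain $o(1)$-good during the stage, and each $\pi_a$ grows
at most threefold.

Fix a set of indices of one colour of $\tau$, and let $x$ be its
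$\pi$-measure at the start of stage $s$. By \eqref{eq:rate}, each step
of the stage changes this measure by $O(1/\ell_s)$, with conditional
mean $O(\rho_sx/\ell_s)$ and conditional second moment
$O(x/\ell_s^2)$. By Freedman's martingale inequality~\cite{Freedman},
with probability $1-\exp(-\Omega(\ell_s^{1/5}))$ the change over the
stage is
\begin{equation}\label{eq:freedman}
 O\bigl(\rho_sx+\ell_s^{-2/5}x^{1/2}+\ell_s^{-4/5}\bigr).
\end{equation}
Apply this to every singleton, to every set counted in
\eqref{eq:forbid} for a colour of $\tau$ at the start of the stage, and
to every cell of a fixed partition of the types into at most $k^{1/5}$
cells of diameter $o(1)$. There are $O(\ell_s)$ sets, so with
probability $1-o(1)$ the bound holds for all of them in all stages. We
abandon the process after any stage in which it fails.

Put $\eps_s=\ell_s\rho_s^2$. The singletons give
$\rho_{s+1}\le1.1\rho_s+O(\ell_s^{-4/5})$, and so
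$\eps_{s+1}\le0.7\eps_s+O(\ell_s^{-3/5})$. It follows that, for every
$\ell'\ge k$,
\begin{equation}\label{eq:sumrho}
 \sum_{s:\,\ell_s\ge\ell'}\eps_s+\sum_{\ell\ge\ell'}\rho^2
 =O\bigl(\eta+(\ell')^{-3/5}\bigr).
\end{equation}
In stage $s$, the left side of \eqref{eq:forbid} increases by
$O(\ell_s^{-2/5})$ through \eqref{eq:freedman}, and by $O(\eps_s)$
through newly deleted edges. These increases sum to $o(1)$, so all the
instances are indeed $o(1)$-good. The cells show that the distributions
of types change by $o(1)$ in total. Hence $\varPhi_\tau/\omega_\tau$
changes by a factor $1+o(1)$.

\smallskip\noindent\textit{The last instance is terminal.}
Say that two half-edges \textit{clash} if they are at the same vertex,
or have opposite colours and are at nonadjacent vertices. Such
half-edges cannot be removed in the same step. By \eqref{eq:sumrho} and
the Cauchy--Schwarz inequality, $\sum\rho/\ell=o(1)$. So
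\eqref{eq:rate} shows that a clash present with $\ell$ edges left
survives until $\ell'$ are left with probability $O((\ell'/\ell)^2)$.

There are initially $O(\rho_0\ell_0^2)$ clashes of the first kind, and
no more are created. With probability $1-o(1)$, none is left at
$\ell^*=\lfloor\rho_0^{-1/3}\rfloor$, and after that no clash of either
kind is created. Note that $\ell^*=\Omega(\eta^{-1/3})$ and
$\ell^*\le\ell_0$. There are initially $O(\eta\ell_0^2)$ clashes of the
second kind, and each step creates $O(\rho^2\ell^2)$. By
\eqref{eq:sumrho}, the expected number that arise by time $\ell^*$ and
survive to the end is $O\bigl(k^2(\eta+(\ell^*)^{-3/5})\bigr)=o(1)$.

\smallskip\noindent\textit{Comparison of the processes.}
Call a trajectory \textit{typical} if it is never abandoned and its
last instance $\sigma_1$ is terminal. Each process is typical with
probability $1-o(1)$. Let $\varXi$ be the value of
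$\varPhi^0e^{\calE^0}\omega_\tau^{-1}\prod_{\tau'}\varPhi_{\tau'}$ at
$\sigma_0$. For a typical trajectory, the induction hypothesis and
Lemma~\ref{terminal} give
\[ N(\sigma_1)=(1+o(1))\,\varXi\,G(\sigma_1). \]
This is uniform, because the induction hypothesis applies to every
sequence of instances. The first process has typical trajectories, so
$N(\sigma_0)>0$ and the second process is defined.

Let $\varPi$ be the product of the values of $m$ over all steps. By
Lemma~\ref{step} and \eqref{eq:sumrho}, a typical trajectory has
probability $(1+o(1))G(\sigma_1)/(\varPi G(\sigma_0))$ in the first
process. By \eqref{eq:rec}, it has probability
$N(\sigma_1)/(\varPi N(\sigma_0))$ in the second. Both sum to $1-o(1)$
over the typical trajectories. Therefore
$N(\sigma_0)=(1+o(1))\,\varXi\,G(\sigma_0)$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Coloured graph applications}

In a subgraph probability the correction factors cancel.

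\begin{cor}\label{subgraph}
Let $(H,\dvec)$ be tame. Let $Z$ be a coloured subgraph of $H$ with
degrees $\boldsymbol g\le\dvec$. Suppose that $\sum_vg_c(v)=o(m_c)$ for
all $c$, and that $X\cup Z$ satisfies \textup{(T3)}. Then a uniformly
random colouring with degrees $\dvec$ extends $Z$ with probability
$(1+o(1))\,F(H-Z,\dvec-\boldsymbol g)/F(H,\dvec)$.
\end{cor}
\begin{proof}
Both instances are $o(1)$-good for the same $\beta^0$. Their values of
$m_c$ are asymptotically equal, and their distributions $\pi_c$ differ
by $o(1)$ in total variation. Apply \eqref{eq:goal} to each.
\end{proof}

The correction factors are explicit when there is nothing dense except
the non-edges.

\begin{cor}\label{sparse}
If $\sigma$ is tame and every colour outside $C_0$ is thin, then
\[
 N(\sigma)=(1+o(1))\,\bigl(\sqrt2\,e^{1/4}\bigr)^r
 \prod_{c\in C_1}\Bigl(\frac{2\pi m_c}e\Bigr)^{1/2}F(\sigma).
\]
\end{cor}
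\begin{proof}
In \eqref{eq:goal} we have $\varPhi^0=1$, $\calE^0=0$ and $W_{uv}=1$.
So every eigenvalue of $Q_\tau$ with $\abs\lambda<1$ is zero.
\end{proof}

Loop-free digraphs are the bipartite case with two classes and $X$ a
perfect matching. The palette
$\{\text{none},\text{out},\text{in},\text{both}\}$ on the complete graph
gives digraphs in which the number of 2-cycles at each vertex is also
prescribed.

Theorem~\ref{main} also determines expected permanents of irregular
matrices at all densities. Let $\sigma_1$ describe the $n\times n$ 0-1
matrices with given positive line sums and $S\ge(1+\delta)n$ ones. Let
$\sigma_2$ have a third class, which marks a transversal of ones. The
expected permanent is $N(\sigma_2)/N(\sigma_1)$. If $\sigma_1$ is tame
then, along subsequences, so is $\sigma_2$, since all its sparse classes
can be declared thin. When the line sums are $o(S^{1/2})$,
Corollary~\ref{sparse} gives the value
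\[
 (1+o(1))\,\Bigl(\frac{2\pi n(S-n)}{eS}\Bigr)^{1/2}\frac{F(\sigma_2)}{F(\sigma_1)}.
\]

\section{Regular colourings}\label{s:regular}

When all colours are undirected, a regular colouring of $K_n$ is a
factorisation into spanning regular factors. In that case the following
theorem is the formula conjectured in~\cite{HM}, for a fixed number of
factors.

\begin{thm}\label{regular}
Fix a palette with $s$ undirected colours and $q$ directed classes. Let
$\sigma$ be an instance on $K_n$ with $d_c(v)=d_c\ge1$ for all $c$ and
$v$, and put $\lambda_c=d_c/(n-1)$. Then
\[
 N(\sigma)\sim\bigl(\sqrt2\,e^{1/4}\bigr)^{s-1}
 \prod_{c\in C_1}\Bigl(\frac{2\pi d_cn}e\Bigr)^{1/2}\,
 \biggl(\frac{(n-1)!}{\prod_cd_c!}\biggr)^{\!n}
 \Bigl(\prod_c\lambda_c^{\lambda_c}\Bigr)^{\binom n2}.
\]
\end{thm}
\begin{proof}
The instance is tame with every colour balanced, and
$p_{uv}(c)=\lambda_c$. We have $\det(\varLambda_v^{-1}D_v)=\lambda_o$ and
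\[
 \langle y_{vx}(c),y_{vx'}(c')\rangle_v=\frac{[c=c']/\lambda_c-1}{n-1}.
\]
The numerator has second moment $\abs C-1$ and third moment
$\sum_c1/\lambda_c-3\abs C+2$. The minimum in $\calE$ is zero, and so
$\calE=\frac n{12}\bigl(\frac1{n-1}-\frac1{d_o}\bigr)$. By Stirling's
formula for $(n-1)!$ and $d_o!$, the product $Fe^\calE$ is asymptotic to
the last two factors in the theorem.

The matrix $D^{-1}A$ is the tensor product of the transition matrix of
$K_n$ with the involution, acting on functions on $C$ modulo constants.
The former has eigenvalue 1 once and $-1/(n-1)$ otherwise. The latter
has eigenvalue 1 with multiplicity $s+q-1$, and $-1$ with multiplicity
$q$. So $\tr((D^{-1}A)^2)\to s+2q-1$, and the product $\varPi$ of the
nonzero eigenvalues of $D^{-1}L$ tends to $(2/e)^{s+q-1}e^q$.

For $c\in C_1$, take the function which is 1 on $c$, $-1$ on $\bar c$
and 0 elsewhere, and shift it to vanish at $o$. These functions form
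the columns of a basis matrix $U$ of $\calK$, and
$U\tp DU=\operatorname{diag}(2m_c)$. Their values on $C_1$ form a matrix
of determinant $2^{r-s+1}$. The determinant identity at the end of the
proof of Lemma~\ref{dense}, used also with $V=DU(U\tp DU)^{-1/2}$, gives
\[
 \frac{\det L^*}{\det D}
 =\frac{4^{r-s+1}\prod_{c\in C_1}m_c}{\det(U\tp DU)}\,\varPi
 =4^{r-s+1}2^{-q}\varPi .
\]
Substituting these values into $\varPhi$ gives the first two factors.
\end{proof}

\section{Oriented graphs}\label{s:oriented}

Let $\svec=(s_1,\ldots,s_n)$ and $\tvec=(t_1,\ldots,t_n)$ be the
out-degrees and in-degrees, with common sum $S>0$, and suppose that
$u_i=n-1-s_i-t_i\ge0$. Oriented graphs with these degrees are the
colourings of $K_n$ by one directed class and one undirected colour.
The undirected colour has degrees $u_i$, and is omitted if these all
vanish.

Regular tournaments were counted by McKay~\cite{McKay}, and irregular
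ones by McKay and Wang~\cite{MWang} and by Isaev, Iyer and
McKay~\cite{IIM}. At the sparse end, \cite[Corollary~5.3]{GHIM} assumes
condition (a) below together with $s_{\max}t_{\max}=o(S^{2/3})$ and
$s_{\max}t_{\max}(s_{\max}+t_{\max})\sum_is_it_i=o(S^2)$. In that range
it gives an explicit error term, which we do not.

\begin{thm}\label{oriented}
Fix $\delta>0$. The number of oriented graphs with degrees
$(\svec,\tvec)$ is given asymptotically by Theorem~\ref{main} in each of
the following cases.
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] $s_{\max}^2+t_{\max}^2=o(S)$.
\item[\textup{(b)}] All $s_i$ and $t_i$ are $\Theta(S/n)$, and
 $s_{\max}t_{\max}\le(\frac12-\delta)S$.
\item[\textup{(c)}] There are numbers $q_{ij}\ge\delta$, for $i\ne j$,
 with $q_{ij}+q_{ji}\le1-\delta$, $\sum_jq_{ij}=s_i+o(n)$ and
 $\sum_jq_{ji}=t_i+o(n)$.
\item[\textup{(d)}] There are numbers $q_{ij}\ge\delta$, for $i\ne j$,
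 with $q_{ij}+q_{ji}=1$ and $\sum_jq_{ij}=s_i+o(n)$. In addition, either
 all $u_i$ vanish or $u_{\max}^2=o(\sum_iu_i)$.
\end{itemize}
In case \textup{(a)} there are $x_i,y_i\ge0$ such that
$p_{ij}=x_iy_j/(1+x_iy_j+x_jy_i)$ satisfies $\sum_{j\ne i}p_{ij}=s_i$ and
$\sum_{j\ne i}p_{ji}=t_i$, and the number is asymptotic to
\[
 \sqrt{\frac{2\pi S}e}\;\prod_{i<j}(1+x_iy_j+x_jy_i)\;
 \prod_i\frac{1}{s_i!\,t_i!\,\sqrt{g_i}}
 \Bigl(\frac{s_i}{ex_i}\Bigr)^{s_i}\Bigl(\frac{t_i}{ey_i}\Bigr)^{t_i}.
\]
Here factors with exponent $0$ equal $1$ and, reading $0/0$ as $0$,
\[
 g_i=\Bigl(1-\frac{\sum_{j\ne i}p_{ij}^2}{s_i}\Bigr)
 \Bigl(1-\frac{\sum_{j\ne i}p_{ji}^2}{t_i}\Bigr)
 -\frac{\bigl(\sum_{j\ne i}p_{ij}p_{ji}\bigr)^2}{s_it_i}.
\]
\end{thm}
\begin{proof}
We check tameness, for a possibly smaller $\delta$. In (a) the arcs are
thin and their degrees are $o(n)$, so the non-edges are balanced and
(T2) is trivial. The displayed formula is Corollary~\ref{sparse}. In (b)
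and (c) all colours are balanced; for (b), take $q_{ij}=s_it_j/S$ in
(T2). In (d) the arcs are balanced and the non-edges, if there are any,
are thin.
\end{proof}

In the regular case no further hypothesis is needed.

\begin{thm}\label{regoriented}
Uniformly for $1\le d<\frac12(n-1)$, the number of oriented graphs on
$n$ vertices with all out-degrees and in-degrees equal to $d$ is
asymptotic to \eqref{eq:intro}.
\end{thm}
\begin{proof}
Take $s=q=1$ in Theorem~\ref{regular}.
\end{proof}

For $d=o(n^{1/3})$, expanding \eqref{eq:intro} gives the value
$(dn)!\,(d!)^{-2n}e^{-d^2-1/2}$ found in~\cite{GHIM}. For
$d=\frac12(n-1)$, the case $s=0$, $q=1$ of Theorem~\ref{regular} gives
the value $(2^{n+1}/(\pi n))^{(n-1)/2}(n/e)^{1/2}$ found
in~\cite{McKay}.

\subsection{Eulerian orientations}

An orientation of a graph is \textit{Eulerian} if every vertex has equal
out-degree and in-degree. The next formula was proved in~\cite{GHIM}
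under the condition $d_{\max}^4=o(S)$.

\begin{thm}\label{euler}
Let $d_1,\ldots,d_n$ be even integers in $[0,n-1]$ with sum $2S>0$.
Suppose either that $d_{\max}^2=o(S)$ or that all the $d_i$ are equal.
Then the expected number of Eulerian orientations of a uniformly random
graph with these degrees is
\[
 (1+o(1))\,e^{-3/4}\sqrt{\pi S}\;2^{-S}\prod_{i=1}^n\binom{d_i}{d_i/2}.
\]
\end{thm}
\begin{proof}
The expectation is the number of oriented graphs with
$s_i=t_i=d_i/2$, divided by the number of graphs with degrees $d_i$. In
the regular case, apply Theorem~\ref{regular} to both.

Otherwise apply Corollary~\ref{sparse} to both. The oriented model is
obtained from the undirected one by dividing each edge probability
equally between the two directions. This increases $\calH$ by $S\log2$,
leaves each $\det(1-\varGamma_v\varLambda_v)$ unchanged, and multiplies
the last product in $F$ by $\prod_i2^{-d_i}\binom{d_i}{d_i/2}$. The
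remaining factors have ratio
$(2\pi S/e)^{1/2}/(\sqrt2\,e^{1/4})=e^{-3/4}\sqrt{\pi S}$.
\end{proof}

\end{document}
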